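# Normal projective models of algebraic group actions from Gauss's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brion proved that every action of a smooth algebraic group on a variety has a normal projective model. We give a short elementary proof over an arbitrary field. The model is the normalized image of the map given by the coefficients of one polynomial. Two applications of Gauss's lemma show that this map is a morphism and that the action extends. The same construction gives Brion's equivariant completion and generic quasi-projectivity theorems, and Weil's regularization theorem. It uses no structure theory of algebraic groups.

## 1. Introduction

Let $k$ be any field. A *variety* is an integral separated $k$-scheme of finite type; it need not be geometrically integral. Throughout, $G$ is a smooth algebraic group over $k$, not necessarily connected or affine.

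As in [De, §3] and [B22, §6], a *rational action* of $G$ on a variety $X$ is a rational map $a\colon G\times X\dashrightarrow X$, $(g,x)\mapsto gx$, such that

1. the rational map $\Phi\colon G\times X\dashrightarrow G\times X$, $(g,x)\mapsto(g,gx)$, is dominant;
2. $g(hx)=(gh)x$ as rational maps on $G\times G\times X$.

A *$G$-variety* is a variety with an everywhere defined action.

**Theorem A.**

- **(a)** Every variety with a rational action of $G$, in particular every $G$-variety, is equivariantly birational to a normal projective $G$-variety.
- **(b)** Every $G$-variety contains a $G$-stable dense open subset which is regular and quasi-projective.
- **(c)** Every normal quasi-projective $G$-variety has an equivariant open immersion into a normal projective $G$-variety.
- **(d)** If $G$ is connected, every normal $G$-variety is covered by $G$-stable quasi-projective open subsets.

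### Previous work

These statements are known. Weil [We] and Rosenlicht [Ro] showed that every rational action has a model on which it is everywhere defined. Zaitsev [Za] and Kraft [Kr] gave modern proofs over algebraically closed fields. Sumihiro [Su] proved (c) and (d) for connected affine groups, and Brion [B17] proved them for all connected groups. Parts (b) and (c) are Theorems 1 and 2 of Brion [B22]. Together with Weil's theorem they give (a).

The proof in [B22], the simplest I know of in this generality, has three separate parts.

- Parts (b) and (d) use the Ramanujam–Samuel theorem, norms of line bundles, an ampleness criterion and Galois descent. Alternatively, one can use Benoist's finiteness theorem for maximal quasi-projective open subsets [Be].
- Part (c) uses Chevalley's structure theorem over an arbitrary field, linearization of line bundles, associated fibre bundles, Weil restriction along a proper homogeneous space, and Hilbert schemes.
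- Rational actions require a further proof of Weil's theorem.

### What is new

The contribution of this paper is the proof. One construction gives all of Theorem A and uses none of the tools just listed. It needs no reduction to connected groups, affine groups or algebraically closed fields.

The idea is as follows. Suppose $X\subset\mathbb P^n$. Attach to $x\in X$ the divisor $D_x$ of pairs $(g,H)$, where $g\in G$ and $H$ is a hyperplane containing $gx$. A Noether normalization of the space of pairs sends $D_x$ to a hypersurface in affine space. The coefficients of its equation define a point $\varphi(x)\in\mathbb P^N$.

The Noether normalization does not respect $G$. However, Gauss's lemma gives a criterion for $\varphi$ to extend that does not mention the normalization and is invariant under translation by $G$. Since $D_{hx}$ is a translate of $D_x$, the action extends to the normalized closure of the image of $\varphi$.

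Some ingredients are old. The use of translates of divisors to get projective embeddings goes back to Weil and Chow [Ch]. Such translates also appear in Kollár's recent proof of Chevalley's theorem [Ko]. The map $\varphi$ is a variant of Chow coordinates. Pushing divisors forward along a finite map to an open subset of affine space is used in [SP, Tag 0BF7] and [B22, §2] to prove quasi-projectivity. To my knowledge, it has not been observed before that this device yields an equivariant completion.

### Facts used

Besides elementary properties of dimension, base change and the regular locus, we use the following textbook facts.

- **Noether's theorems.** An affine $k$-scheme of finite type and dimension $m$ has a finite morphism to $\mathbb A^m$. The normalization of a variety in a finite extension of its function field is finite over that variety.
- **Normal rings.** A normal noetherian domain is the intersection of its localizations at primes of height one, and these are discrete valuation rings.
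- **Smooth morphisms.** The source of a smooth morphism is reduced, normal or regular at a point if and only if the target is so at the image point [EGA, IV.17.5.7–8].
- **Zariski's main theorem.** A quasi-finite birational morphism from a variety to a normal variety is an open immersion [EGA, III.4.4.9].

## 2. One statement that implies Theorem A

Let $G$ act rationally on a variety $X$ with generic point $\eta$. The scheme $G\times X$ is reduced and equidimensional, and its finitely many generic points lie over $\eta$. Being dominant, $\Phi$ permutes these points. Hence $a$ sends each of them to $\eta$, and $\Phi$ is quasi-finite on a dense open subset.

A subscript $x$ denotes the fibre over a point, or a field-valued point, $x$.

**Theorem B.** *Let $G$ act rationally on a normal variety $X$, and let $U\subset X$ be a quasi-projective open subset. Let $\Omega\subset G\times X$ be a dense open subset on which $\Phi$ restricts to a quasi-finite morphism $\Omega\to G\times U$. Put*
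$$X_0=\{x\in X:\ \Omega_x\text{ is dense in }G_{\kappa(x)}\}.$$
*Then $X_0$ is open and dense in $X$. It has an open immersion into a normal projective variety $Y$ such that $a$ extends to an action $G\times Y\to Y$.*

*Proof of Theorem A from Theorem B.* For (a), replace $X$ by a normal affine dense open subset. Take $U=X$, and let $\Omega$ be a dense open subset on which $\Phi$ is defined and quasi-finite.

Now let $X$ be a normal $G$-variety and $U$ a nonempty quasi-projective open subset. Then $\Phi$ is an automorphism, so we may take $\Omega=\Phi^{-1}(G\times U)$. Since $\Omega_{hx}=\Omega_xh^{-1}$ for all field-valued points $(h,x)$, the set $X_0$ is $G$-stable. By Theorem B it is quasi-projective. The immersion $X_0\to Y$ is equivariant, because it is so generically.

For (c), take $U=X$. Then $X_0=X$.

For (d), note that $G$ is geometrically irreducible. If $x\in U$, then $\Omega_x$ contains the identity $e$, so it is dense. Thus $U\subset X_0$. Now let $U$ run through an affine cover of $X$.

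For (b), let $X$ be any $G$-variety. Its regular locus $X_{\rm reg}$ is open and dense. It is $G$-stable, since $a$ and $\mathrm{pr}_2$ are smooth and therefore
$$a^{-1}(X_{\rm reg})=(G\times X)_{\rm reg}=G\times X_{\rm reg}.$$
Apply the above to $X_{\rm reg}$ and any nonempty affine open subset $U$ of it. Then $X_0$ is the required subset. ∎

## 3. Gauss's lemma

We use the classical Gauss–Kronecker lemma in the following form. Write $w=(w_1,\dots,w_m)$, and let $V(P)$ denote the zero set of a polynomial $P$.

**Lemma 1.** *Let $S$ be a normal variety with function field $L$. Let $P=\sum_{i=0}^Np_iM_i\in L[w]$ be nonzero, where the $M_i$ are distinct monomials. Suppose that $V(P)\subset\mathbb A^m_L$ lies in a closed subset $Z\subset\mathbb A^m\times S$ that contains no fibre of the projection to $S$. Then $[p_0:\dots:p_N]\colon S\dashrightarrow\mathbb P^N$ is a morphism.*

*Proof.* Let $s\in S$ and $A=\mathcal O_{S,s}$. Since $Z$ does not contain the fibre over $s$, some $Q\in A[w]$ vanishes on $V(P)$ and has nonzero image in $\kappa(s)[w]$. After replacing $Q$ by a power, we have $Q=PR$ with $R\in L[w]$. Denote the coefficients of $R$ by $r_j$.

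Let $v$ be the valuation of a height one prime of $A$. Extend it to polynomials by taking the minimum over the coefficients. Gauss's lemma for a discrete valuation ring gives
$$v(p_ir_j)\ \ge\ v(P)+v(R)\ =\ v(Q)\ \ge\ 0 .$$
As $A$ is normal, all the products $p_ir_j$ lie in $A$.

Some coefficient of $Q$ is a unit of the local ring $A$, and it is a sum of such products. So some product $p_lr_j$ is a unit. Then $p_i/p_l=(p_ir_j)/(p_lr_j)\in A$ for all $i$, and the map is defined at $s$. ∎

## 4. Proof of Theorem B

Let $G_1,\dots,G_d$ be the irreducible components of $G_{\bar k}$. The preimage of $X_0$ under the open surjection $X_{\bar k}\to X$ is
$$\bigcap_{i=1}^d \mathrm{pr}_2\bigl(\Omega_{\bar k}\cap(G_i\times_{\bar k} X_{\bar k})\bigr),$$
which is open. So $X_0$ is open. It contains $\eta$ because $\Omega$ is dense. Put $K=k(X)$.

### The construction

Fix an immersion $U\subset\mathbb P^n$ with $n\ge1$, and let $\check{\mathbb P}^n$ be the space of hyperplanes. The scheme
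$$T=G\times\check{\mathbb P}^n$$
is smooth of pure dimension $m=\dim G+n$. The group $G$ acts on it on the right by $(g,H)h=(gh,H)$.

For a variety $S$, call a subset of $T\times S$ **thin** if it is closed and all its fibres over $S$ have dimension less than $m$.

Consider the locally closed subscheme
$$D=\{(g,H,x)\in T\times X_0:\ (g,x)\in\Omega,\ gx\in H\}.$$
It is a $\mathbb P^{n-1}$-bundle over $\Omega\cap(G\times X_0)$. So $D\to X_0$ is smooth of relative dimension $m-1$. In particular, the generic fibre $D_\eta$ is dense in $D$.

Choose a dense affine open subset $T'\subset T$ and a finite morphism $\pi\colon T'\to\mathbb A^m$. We also write $\pi$ for its base changes. The closure of $\pi(D_\eta\cap T'_K)$ in $\mathbb A^m_K$ is empty or of pure dimension $m-1$. Hence
$$\overline{\pi(D_\eta\cap T'_K)}=V(P)\tag{1}$$
for some nonzero $P=\sum_{i=0}^Np_iM_i\in K[w]$, with distinct monomials $M_i$. Define
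$$\varphi=[p_0:\dots:p_N]\colon X_0\dashrightarrow\mathbb P^N .$$

Let $F\subset T\times\mathbb P^N$ be the complement of the open set
$$\Bigl\{(t,c)\in T'\times\mathbb P^N:\ \sum_ic_iM_i(\pi(t))\ne0\Bigr\}.$$
Since $T'$ is dense and $\pi$ is finite, $F$ is thin. By (1),
$$D_\eta\subset F_{\varphi(\eta)}.\tag{2}$$

The following criterion is the key point. Its hypothesis involves neither $T'$ nor $\pi$.

**Lemma 2.** *Let $S$ be a normal variety with function field $L$. Let $f\colon S\dashrightarrow X_0$ be a dominant rational map, viewed as a point of $X_0(L)$. If $D_f\subset T_L$ lies in a thin subset $E\subset T\times S$, then $\varphi\circ f$ is a morphism on $S$.*

*Proof.* As $\pi$ is finite, $Z=\pi\bigl(E\cap(T'\times S)\bigr)$ is closed in $\mathbb A^m\times S$, and its fibres over $S$ have dimension less than $m$. Images and closures commute with the field extension $f^*\colon K\to L$. So (1) shows that $V(f^*P)$ is the closure of $\pi(D_f\cap T'_L)$ in $\mathbb A^m_L$. It therefore lies in $Z$, and Lemma 1 applies to $f^*P$. ∎

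### Step 1: $\varphi$ is a morphism on $X_0$

Let $E\subset T\times X_0$ be the complement of the open set
$$\{(g,H,x):\ (g,x)\in\Omega,\ gx\notin H\}.$$
By the definition of $X_0$, this open set is dense in every fibre over $X_0$. So $E$ is thin. It contains $D$, and Lemma 2 applies with $S=X_0$ and $f=\mathrm{id}$.

By (2), the closed set $(\mathrm{id}\times\varphi)^{-1}(F)$ contains $D_\eta$. It therefore contains $D$. Thus
$$D_x\subset F_{\varphi(x)}\quad\text{for every field-valued point }x\text{ of }X_0.\tag{3}$$

### Step 2: $\varphi$ is quasi-finite

Fix $c\in\mathbb P^N(\bar k)$ and a generic point $\gamma$ of $G_{\bar k}$. Since $\dim F_c<m$, the fibre of $F_c\to G_{\bar k}$ over $\gamma$ is a closed subset $B\subsetneq\check{\mathbb P}^n_{\kappa(\gamma)}$.

Suppose $x\in X_0(\bar k)$ and $\varphi(x)=c$. Then $\gamma\in\Omega_x$, so the point $\gamma x\in\mathbb P^n(\kappa(\gamma))$ is defined. By (3), $B$ contains the hyperplane $\{H:\gamma x\in H\}$ dual to $\gamma x$.

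But $B$ contains only finitely many hyperplanes, since each one is an irreducible component of $B$. So there are finitely many possibilities for $\gamma x$. As $\Phi$ is quasi-finite on $\Omega$, there are finitely many possibilities for $x$.

### Step 3: the completion

By Step 2, $K$ is a finite extension of the function field of the variety $\overline{\varphi(X_0)}\subset\mathbb P^N$. Let $Y$ be the normalization of this variety in $K$. The natural morphism $\nu\colon Y\to\mathbb P^N$ is finite, so $Y$ is a normal projective variety.

Since $X_0$ is normal, $\varphi$ factors through a birational morphism $X_0\to Y$. This morphism is quasi-finite, so it is an open immersion by Zariski's main theorem. We regard $X_0$ as an open subset of $Y$, so that $\nu|_{X_0}=\varphi$, and we regard $a$ as a rational map $G\times Y\dashrightarrow Y$.

### Step 4: the action extends

Let $S$ be a connected component of $G\times Y$. Since $G$ is smooth, $S$ is a normal variety. Let $L$ be its function field, and let $(h,x)\in G(L)\times Y(L)$ be its generic point. Both $x$ and $hx$ lie over $\eta$. The set
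$$E=\{(t,h',y)\in T\times S:\ (th',\nu(y))\in F\}$$
is closed, and its fibres over $S$ are translates of fibres of $F$. So $E$ is thin.

We claim that $D_{hx}\subset E$. As $E$ is closed, it suffices to treat a generic point $(g,H)$ of $D_{hx}$. Then $g$ lies over a generic point of $G_L$, and hence so does $gh$. Thus $(gh,x)\in\Omega$. Also $(g,h,x)$ lies over a generic point of $G\times G\times X$, so
$$(gh)x=g(hx)\in H .$$
This says that $(g,H)h\in D_x$. By (3) we have $D_x\subset F_{\nu(x)}$, which proves the claim.

Apply Lemma 2 with $f=hx$. It shows that $\nu\circ a$ extends to a morphism $\mu\colon S\to\mathbb P^N$.

Let $W\subset\mathbb P^N$ be an affine open subset meeting $\mu(S)$. Then $\nu^{-1}(W)$ is affine, and its coordinate ring is integral over $\mathcal O(W)$. So $a^*\colon K\to L$ sends this ring to elements that are integral over $\mathcal O(\mu^{-1}(W))$. They lie in $\mathcal O(\mu^{-1}(W))$ because $S$ is normal. Thus $a$ is defined on $\mu^{-1}(W)$. Letting $W$ and $S$ vary, we see that $a\colon G\times Y\to Y$ is a morphism.

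It remains to check the axioms of an action. The identity $g(hy)=(gh)y$ holds on a dense open subset of the reduced scheme $G\times G\times Y$, hence everywhere. In particular $e(hy)=hy$. Since $a$ is dominant and $Y$ is reduced, $e$ acts as the identity. This proves Theorem B. ∎

## 5. Remarks

**An example.** Let $\mathbb G_a$ act on $\mathbb A^2\subset\mathbb P^2$ by $t\cdot(x,y)=(x,y+tx^2)$. This action does not extend to $\mathbb P^2$. Let $T'=\mathbb A^3$ consist of the pairs formed by $t\in\mathbb G_a$ and a line $u+vx+y=0$, and take $\pi=\mathrm{id}$. Then
$$P(t,u,v)=u+xv+y+x^2t,\qquad \varphi=[1:x:y:x^2].$$
So $Y$ is the quadric cone in $\mathbb P^3$, to which the action does extend.

**Scope.** Smoothness of $G$ cannot be dropped, since actions of non-smooth groups need not have normal projective models [B22, §7]. The supplementary results of [B22] on associated fibre bundles and on non-normal models for non-smooth groups are neither used nor reproved here.
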